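\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wlim}{\operatorname*{w^\ast\text{-}lim}}

\begin{document}

\title[Radon--Nikod\'ym lattices and dual spaces]{Banach lattices with the Radon--Nikod\'ym property need not be dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talagrand proved in 1983 that a separable Banach lattice with the Radon--Nikod\'ym property (RNP) is the dual of a Banach lattice. We show that separability cannot be dropped, even if one asks only for a linear embedding into a dual space with the RNP. There is a Banach function space $L^2(\mu)\subseteq E\subseteq L^1(\mu)$ of density $\aleph_1$ with the RNP such that every dual Banach space containing $E$ contains $\ell^\infty$. For lattices of finite cotype with the RNP we find the exact densities at which the theorem breaks down. At density $\aleph_1$ such a lattice need not be isomorphic to a dual space, but it is always a band in a dual lattice with the RNP. At density $\aleph_2$ it need not embed into the dual of any space without $\ell^1$. All results are proved in ZFC.
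\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Banach space with the Radon--Nikod\'ym property (RNP). The classical source of this property is duality: every separable dual space has it, and so does every weakly compactly generated (WCG) dual space \cite{Kuo}. Must $E$ be isomorphic to a dual space, or at least to a subspace of a dual space with the RNP? Uhl conjectured that a separable $E$ embeds into a separable dual. This was refuted by Bourgain and Delbaen \cite{BD} and by McCartney and O'Brien \cite{MO}.

Banach lattices behave much better. For them the RNP coincides with the Krein--Milman property \cite{BT} and with the weak RNP \cite{GS}. A Banach lattice with the RNP is a projection band in its bidual, and if it is discrete then it is a dual lattice, whatever its density. The strongest result in this direction is due to Talagrand \cite{T83}, see also \cite[Corollary 5.4.21]{MN}.

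\begin{thm}[Talagrand]\label{T:Tal}
For a separable Banach lattice $E$, the conditions below are equivalent.
\begin{itemize}
\item[(i)] $E$ has the RNP.
\item[(ii)] $E$ is isomorphic to a subspace of a dual Banach space with the RNP.
\item[(iii)] $E$ is isomorphic to a dual Banach space.
\item[(iv)] $E$ is lattice isomorphic to the dual of a Banach lattice.
\end{itemize}
\end{thm}

An arbitrary Banach lattice with the RNP is therefore the direct limit of its separable closed sublattices, each of which is a dual lattice. The preduals are not canonical, however: in \cite{T81} Talagrand constructs a separable dual lattice whose own dual has no non-trivial weakly compact order interval. So there is no evident way to pass to the limit, and the following problem arises. \emph{Does (i) imply (iii), or at least (ii), for Banach lattices that are not separable?} As far as we know, this has remained open. We show that both answers are negative.

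\begin{thm}\label{T:A}
There are a probability measure $\mu$ and a Banach lattice $E$, which is an ideal in $L^1(\mu)$, with the following properties.
\begin{itemize}
\item[(i)] $E$ has density $\aleph_1$ and contains $L^2(\mu)$ densely. In particular, $E$ is WCG.
\item[(ii)] $E$ has the RNP.
\item[(iii)] Every dual Banach space containing an isomorphic copy of $E$ contains $\ell^\infty$.
\end{itemize}
Hence $E$ is not isomorphic to a dual space, and does not embed into a dual space with the RNP.
\end{thm}

The closest earlier example known to us is again Talagrand's. In \cite{T84} he builds a lattice without $c_0$ for which the space of vector measures of bounded variation contains $c_0$. By a theorem of E.~Saab and P.~Saab \cite{SS}, that lattice satisfies (iii). By Kwapie\'n's theorem \cite{Kw}, this obstruction cannot occur in a space with the RNP. Our problem is also distinct from the question, discussed in \cite{GT}, whether a lattice with a Banach space predual has a lattice predual.

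A space satisfying (iii) cannot have finite cotype, since cotype passes to the bidual. For lattices of finite cotype, the two questions above first receive a negative answer at different cardinals.

\begin{thm}\label{T:B}
Among Banach lattices with the RNP, the following hold.
\begin{itemize}
\item[(i)] Each one of finite cotype and density at most $\aleph_1$ is lattice isometric to a band in a dual Banach lattice with the RNP.
\item[(ii)] There is one of cotype $2$ and density $\aleph_1$ which is WCG and embeds into no WCG dual space. In particular, it is not isomorphic to a dual space.
\item[(iii)] There is one of cotype $2$ and density $\aleph_2$ which is WCG and embeds into $X^\ast$ only if $X$ contains $\ell^1$. In particular, it embeds into no dual space with the RNP.
\end{itemize}
\end{thm}

All three examples use product measures, as does \cite{T81}. A functional depends on countably many coordinates only, so it cannot distinguish a function $v$ from $vu$, where $u$ is a probability density on fresh coordinates. The density $u$ may have arbitrarily small support, and the norm can treat $vu$ quite differently from $v$. We repeat this along a tree in which each vector records the previous choices, a form of coding that goes back to Maurey and Rosenthal \cite{MR}.

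Section \ref{S:prelim} collects the results we quote. Theorem \ref{T:A} is proved in Section \ref{S:tree}, the examples of Theorem \ref{T:B} are given in Section \ref{S:cotype}, and its positive part is proved in Section \ref{S:embed}.

\section{Preliminaries}\label{S:prelim}

\subsection{Banach spaces and Banach lattices}

Scalars are real, $\N=\{1,2,\ldots\}$, and $B_X$ is the closed unit ball of $X$. Embeddings are linear and isomorphic unless stated otherwise. A Banach space is \emph{Asplund} if all its separable subspaces have separable duals. We fix a free ultrafilter on $\N$ and write $\wlim_n$ for the weak$^\ast$ limit of a bounded sequence along it.

\begin{thm}\label{T:facts}
Let $X$ be a Banach space.
\begin{itemize}
\item[(i)] $X$ has the RNP if and only if all its separable closed subspaces do. In that case uniformly bounded $X$-valued martingales converge almost everywhere. The RNP passes to $\ell^p$-sums for $1\leq p<\infty$ \cite{DU}.
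\item[(ii)] $X^\ast$ has the RNP if and only if $X$ is Asplund \cite{St}. This holds whenever $X^\ast$ is WCG \cite{Kuo}.
\item[(iii)] Suppose that $X$ is separable and $J$ is an injective bounded operator from $X$ into a space with the RNP, with $J[B_X]$ closed. Then $X$ has the RNP \cite[\S 1]{BR}.
\item[(iv)] If $B_X$ is compact in some Hausdorff locally convex topology on $X$, then $X$ is isometric to a dual space \cite{Ng}.
\item[(v)] If $(w_i)$ is a sequence in $X^\ast$ with $\inf\|w_i\|>0$ whose finite sums $\sum\pm w_i$ are uniformly bounded, then $X^\ast$ contains $\ell^\infty$ \cite{BP}.
\end{itemize}
\end{thm}

A positive operator $T$ is \emph{interval preserving} if it maps $[0,x]$ onto $[0,Tx]$ for each $x\geq0$. A lattice seminorm $q$ is \emph{$2$-concave} (always with constant one) if $\sum_k q(x_k)^2\leq q\big((\sum_k|x_k|^2)^{1/2}\big)^2$ for all finite families. The dual of a lattice that is $2$-convex with constant one is $2$-concave, and $2$-concave lattices have cotype $2$ \cite[\S\S 1.d, 1.f]{LT}.

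\begin{thm}\label{T:lat}
Let $E$ be a Banach lattice.
\begin{itemize}
\item[(i)] If $E$ does not contain $c_0$, for instance if $E$ has the RNP, then norm bounded increasing sequences converge, the norm is order continuous, and $E$ is an ideal in $E^{\ast\ast}$ \cite[\S 2.4]{MN}.
\item[(ii)] $E^\ast$ has order continuous norm if and only if $E$ has no sublattice isomorphic to $\ell^1$ \cite[Theorem 2.4.14]{MN}.
\item[(iii)] Adjoints of lattice homomorphisms are interval preserving \cite[\S 1.4]{MN}. An injective interval preserving operator is a lattice isomorphism onto an ideal \cite[Proposition 2.1]{AW}.
\item[(iv)] If the norm is order continuous, $E$ is the unconditional sum of disjoint bands with weak units. If moreover $E$ has a weak unit, it can be realised as an ideal with $L^\infty(\mu)\subseteq E\subseteq L^1(\mu)$ for a probability measure $\mu$, and then $E^\ast$ consists of the functions $f$ with $fE\subseteq L^1(\mu)$ \cite[1.a.9, 1.b.14]{LT}.
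\end{itemize}
\end{thm}

\subsection{Product measures}

Given a set $I$ and a function $p:I\to(0,1]$, let $\mu$ be the measure on the product $\sigma$-algebra of $\Omega=\{0,1\}^I$ for which the coordinates $\omega_i$ are independent and $\mu(\omega_i=1)=p(i)$. Unspecified integrals and $L^r$-spaces refer to $\mu$. A \emph{cylinder function} is one that depends on finitely many coordinates.

\begin{lem}\label{L:fresh}
Let $S:L^2\to X^\ast$ be a bounded operator and $g\in X$. There is a countable set $J\subseteq I$ such that
\[
\langle S(xu),g\rangle=\langle Sx,g\rangle
\]
whenever $x$ and $u$ are cylinder functions depending on disjoint sets of coordinates, $u$ depends on no coordinate in $J$, and $\int u=1$.
\end{lem}

\begin{proof}
There is $f\in L^2$ with $\langle Sx,g\rangle=\int fx$ for all $x$. It depends on a countable set $J$ of coordinates, and $u$ is then independent of $fx$.
\end{proof}

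For a non-empty set $\Gamma$, let $T(\Gamma)$ be the tree of finite sequences $t=(t(0),\ldots,t(|t|-1))$ in $\Gamma$, including $\emptyset$. The initial segment of $t$ of length $i$ is $t|i$, and $t^\frown\gamma$ is $t$ followed by $\gamma$. In both constructions below, the set $I$ contains $T(\Gamma)$ and $p(t)=4^{-|t|}$. We put $v_t=2^{|t|}\omega_t$, so that
\[
\int v_t=2^{-|t|},\qquad \int v_t^2=1.
\]

\section{Tree lattices}\label{S:tree}

\subsection{The construction}

Let $I(\Gamma)$ be the disjoint union of $T(\Gamma)$ and $(T(\Gamma)\setminus\{\emptyset\})\times\N$, with $p(t)=4^{-|t|}$ and $p(t,n)=2^{-n}$. Put $u_{t,n}=2^n\omega_{(t,n)}$, so that $\int u_{t,n}=1$. For $t\in T(\Gamma)$ and $n\in\N$ with $n\geq|t|$, let
\begin{equation}\label{E:atom}
a_{t,n}=\sum_{i=0}^{|t|-1}v_{t|i}\,u_{t|(i+1),n}+v_t+2^{-|t|}\one .
\end{equation}
By independence, $\int a_{t,n}=2$.

\begin{defn}
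Let $Z(\Gamma)$ be the set of functions $h+\sum\lambda_{t,n}a_{t,n}$, where $0\leq h\in L^2$, $\lambda_{t,n}\geq0$ and $\|h\|_2+\sum\lambda_{t,n}\leq1$. The space $E(\Gamma)$ consists of those $x\in L^1$ for which
\[
\|x\|=\inf\{c>0 : |x|\leq cz\text{ for some }z\in Z(\Gamma)\}
\]
is finite.
\end{defn}

For $\emptyset\neq\Lambda\subseteq\Gamma$, we regard functions on $\{0,1\}^{I(\Lambda)}$ as functions on $\{0,1\}^{I(\Gamma)}$, and denote the conditional expectation onto them by $P_\Lambda$.

\begin{prop}\label{P:basic}
The spaces $E(\Gamma)$ have the following properties.
\begin{itemize}
\item[(i)] $E(\Gamma)$ is a Banach lattice and an ideal in $L^1$, it contains $L^2$ densely, and $\frac12\|x\|_1\leq\|x\|\leq\|x\|_2$. Its density is $\max(|\Gamma|,\aleph_0)$.
\item[(ii)] If $\emptyset\neq\Lambda\subseteq\Gamma$, then $E(\Lambda)$ is, with the same norm, the sublattice of all elements of $E(\Gamma)$ that depend only on $I(\Lambda)$.
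\end{itemize}
\end{prop}

\begin{proof}[Proof of (i)]
The inequalities are immediate. The set $Z(\Gamma)$ is closed under countable convex combinations, so $\|\cdot\|$ is a lattice norm in which absolutely convergent series converge. Suppose that $0\leq x\leq z\in Z(\Gamma)$, and let $z'$ consist of $h$ and finitely many other terms of $z$. Then $x\wedge z'\in L^2$ and $0\leq x-x\wedge z'\leq z-z'$. The norm of $z-z'$ is at most the sum of the omitted coefficients. Hence $L^2$ is dense in $E(\Gamma)$, which is dense in $L^1$. Both $L^2$ and $L^1$ have density $\max(|\Gamma|,\aleph_0)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $s=t|r$ be the longest initial segment of $t$ in $T(\Lambda)$, and suppose that $r<|t|$. In \eqref{E:atom}, the operator $P_\Lambda$ fixes the terms with $i<r$ and sends the term with $i=r$ to $v_s$. It sends the remaining terms to constants with sum $\sum_{i=r+1}^{|t|}2^{-i}+2^{-|t|}=2^{-r}$. Thus
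\begin{equation}\label{E:proj}
P_\Lambda a_{t,n}=a_{s,n},
\end{equation}
which is also true if $r=|t|$. It follows that $P_\Lambda[Z(\Gamma)]\subseteq Z(\Lambda)\subseteq Z(\Gamma)$. If $x$ depends only on $I(\Lambda)$ and $|x|\leq cz$, then $|x|\leq cP_\Lambda z$. This proves the claim.
\end{proof}

\subsection{The Radon--Nikod\'ym property}

Suppose for the moment that $\Gamma$ is countable, so that $\Omega$ is compact and metrisable. Fix an injection $k:T(\Gamma)\to\N$, and for $m\in\N$ put
\[
K_m=\{\omega\in\Omega : \omega_{(t,n)}=0\text{ whenever }n\geq m+k(t)\}.
\]
These compact sets increase with $m$, and $\mu(\Omega\setminus K_m)\leq\sum_t2^{1-m-k(t)}\leq2^{1-m}$.

\begin{lem}\label{L:limit}
Let $\Gamma$ be countable. Every sequence in $Z(\Gamma)$ has a subsequence $(z_j)$ for which there is $z\in Z(\Gamma)$ with
\[
\limsup_j\int_{K_m}fz_j\leq\int fz\qquad\text{for all }m\in\N\text{ and }0\leq f\in C(\Omega).
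\]
\end{lem}

\begin{proof}
We first compactify the index set of the functions $a_{t,n}$. Let $\overline T$ be the set of all finite or infinite sequences in $\Gamma$. Identifying a sequence with the set of its finite initial segments makes $\overline T$ a closed subset of $\{0,1\}^{T(\Gamma)}$, on which length is lower semicontinuous. Hence
\[
\Pi=\{(t,n)\in\overline T\times(\N\cup\{\infty\}) : |t|\leq n\}
\]
is compact and metrisable. Put $a_{t,\infty}=v_t+2^{-|t|}\one$ for finite $t$, and $a_{t,\infty}=0$ for infinite $t$.

Fix $m$. Let $u^m_{s,n}=u_{s,n}$ if $n<m+k(s)$, and $u^m_{s,n}=0$ otherwise, including when $n=\infty$. For finite $t$, define $a^m_{t,n}$ by \eqref{E:atom} with $u^m$ in place of $u$. For infinite $t$, put $a^m_{t,\infty}=0$. Then
\[
\one_{K_m}a_\xi\leq a^m_\xi\leq a_\xi,\qquad \xi\in\Pi .
\]
Let $f\geq0$ be a cylinder function. We claim that the bounded function $\Phi(\xi)=\int fa^m_\xi$ is upper semicontinuous on $\Pi$. Let $(t_j,n_j)\to(t,n)$. For each fixed $s$ we have $u^m_{s,n_j}=u^m_{s,n}$ for all large $j$, whether or not $n$ is finite.

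Suppose that $t$ is finite. Choose a finite non-empty $\Lambda$ such that $t\in T(\Lambda)$ and $f$ depends only on $I(\Lambda)$. For large $j$, the sequence $t_j$ extends $t$ and does not extend $t^\frown\gamma$ for any $\gamma\in\Lambda$. The computation giving \eqref{E:proj} shows that
\[
P_\Lambda a^m_{t_j,n_j}\leq a^m_{t,n_j}=a^m_{t,n}
\]
for large $j$; for infinite $t_j$ the left side is zero. So $\Phi(t_j,n_j)\leq\Phi(t,n)$ for large $j$.

Suppose that $t$ is infinite, so that $n=\infty$, and let $r\in\N$. For large $j$, the sequence $t_j$ extends $t|r$ and the terms of $a^m_{t_j,n_j}$ with $i<r$ vanish. The remaining terms have total integral at most $2^{1-r}$. Hence $\Phi(t_j,n_j)\to0$, and the claim is proved.

Write $z_j=h_j+\sum_\xi\lambda_j(\{\xi\})a_\xi$, with $\lambda_j$ a positive discrete measure on $\Pi$. Pass to a subsequence along which $h_j\to h$ weakly in $L^2$ and $\lambda_j\to\lambda$ weak$^\ast$ in $C(\Pi)^\ast$. This choice does not depend on $m$ or $f$, and $\|h\|_2+\lambda(\Pi)\leq1$. Only countably many $a_\xi$ are non-zero. By upper semicontinuity,
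\[
\limsup_j\int_{K_m}fz_j\leq\int fh+\int_\Pi\Phi\,d\lambda\leq\int f\Big(h+\sum_\xi\lambda(\{\xi\})a_\xi\Big).
\]
Since $a_{t,\infty}\leq a_{t,|t|+1}$ for finite $t$, the function in brackets is dominated by some $z\in Z(\Gamma)$. Uniform approximation extends the inequality to all continuous $f\geq0$.
\end{proof}

\begin{thm}\label{T:RNP}
$E(\Gamma)$ has the RNP for every non-empty set $\Gamma$.
\end{thm}

\begin{proof}
By Proposition \ref{P:basic}(ii), each separable subspace of $E(\Gamma)$ lies in $E(\Lambda)$ for a countable $\Lambda$. So we may assume that $\Gamma$ is countable. Then $E=E(\Gamma)$ is separable. Let $E_m$ be the band of functions vanishing off $K_m$.

Identify $x\in E_m$ with the measure $x\mu\in C(\Omega)^\ast$. We show that the bounded set $B_{E_m}$ is weak$^\ast$ closed. As $C(\Omega)$ is separable, it suffices to consider a sequence $x_j\in B_{E_m}$ with $x_j\mu\to\nu$. Choose $z_j\in Z(\Gamma)$ with $|x_j|\leq(1+1/j)z_j$. Lemma \ref{L:limit} gives $z\in Z(\Gamma)$ such that $|\int f\,d\nu|\leq\int|f|z$ for all $f\in C(\Omega)$. Thus $\nu=x\mu$ with $|x|\leq z$. Since $K_m$ is closed, $\nu$ is concentrated on $K_m$, and so $x\in B_{E_m}$. By Theorem \ref{T:facts}(iv), $E_m$ is a separable dual space. It therefore has the RNP.

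Consider the injective operator
\[
J:E\to\Big(\bigoplus_mE_m\Big)_{\ell^1},\qquad Jx=(2^{-m}\one_{K_m}x)_m .
\]
Suppose that $x_j\in B_E$ and that $(Jx_j)$ converges. There is a measurable function $x$ such that $\one_{K_m}x_j\to\one_{K_m}x$ in $E$, hence in $L^1$, for each $m$. Lemma \ref{L:limit} provides a single $z\in Z(\Gamma)$ with $\int_{K_m}f|x|\leq\int fz$ for all $m$ and all continuous $f\geq0$. Hence $|x|\leq z$, so that $x\in B_E$ and $Jx_j\to Jx$. Thus $J[B_E]$ is closed, and Theorem \ref{T:facts}(iii) applies.
\end{proof}

\subsection{Operators into dual spaces}

\begin{thm}\label{T:linf}
Let $\Gamma$ be uncountable and let $S:E(\Gamma)\to X^\ast$ be a bounded operator with $\inf_t\|Sv_t\|>0$. Then $X^\ast$ contains $\ell^\infty$.
\end{thm}

\begin{proof}
Fix $0<\delta<\inf_t\|Sv_t\|$. We construct a branch $t_0=\emptyset,t_1,t_2,\ldots$ of $T(\Gamma)$. Given $t_i$, choose $g_i\in B_X$ with $\langle Sv_{t_i},g_i\rangle>\delta$. As $\Gamma$ is uncountable, Lemma \ref{L:fresh} gives an immediate successor $t_{i+1}=t_i^\frown\gamma$ such that
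\[
\langle S(v_{t_i}u_{t_{i+1},n}),g_i\rangle=\langle Sv_{t_i},g_i\rangle>\delta\qquad\text{for all }n\in\N .
\]
For $n\geq r$ and any choice of signs,
\[
\Big|\sum_{i<r}\pm v_{t_i}u_{t_{i+1},n}\Big|\leq a_{t_r,n},
\]
so this sum lies in the unit ball of $E(\Gamma)$. Consequently the limits $w_i=\wlim_nS(v_{t_i}u_{t_{i+1},n})$ exist and satisfy $\|\sum_{i<r}\pm w_i\|\leq\|S\|$ for every $r$. Also $\|w_i\|\geq\langle w_i,g_i\rangle>\delta$. Now apply Theorem \ref{T:facts}(v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Take $E=E(\omega_1)$. Parts (i) and (ii) are contained in Proposition \ref{P:basic} and Theorem \ref{T:RNP}. By Theorem \ref{T:linf}, part (iii) follows once we know that $\inf_t\|v_t\|>0$. At most one term of $a_{s,n}$ has $v_t$ as a factor, and that term contributes $1$ to $\int v_ta_{s,n}$. The other terms are independent of $v_t$ and together contribute at most $2$. Therefore $\int v_tz\leq3$ for all $z\in Z(\omega_1)$, and $1=\int v_t^2\leq3\|v_t\|$.
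\end{proof}

\section{Lattices of cotype two}\label{S:cotype}

In this section $\kappa$ is $\omega_1$ or $\omega_2$. For $\alpha<\kappa$ we define the countable set
\[
C_\alpha=[0,\alpha]\ \text{ if }\kappa=\omega_1,\qquad C_\alpha=\{\alpha\}\ \text{ if }\kappa=\omega_2 .
\]
Let $I$ be the disjoint union of $T(\kappa)$ and $\kappa\times\N$, with $p(t)=4^{-|t|}$ and $p(\gamma,n)=2^{-n}$. Put $u_{\gamma,n}=2^n\omega_{(\gamma,n)}$. We first build a dual lattice with the RNP, and then renorm its finite powers.

\subsection{An auxiliary dual lattice}

Identify points of $\Omega$ with subsets of $I$, and let
\[
\cS=\{\sigma\times\{n\} : n\in\N,\ \sigma\subseteq\kappa,\ |\sigma|\leq n\}.
\]
This is a closed subset of $\Omega$ consisting of finite sets. Each non-empty closed subset of $\cS$ has a maximal member, which is isolated in it. So $\cS$ is scattered. All Radon measures on it are purely atomic, and the dual of $C(\cS;L^2)$ is $\ell^1(\cS;L^2)$.

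For $s\in\cS$ put $u_s=\prod_{(\gamma,n)\in s}u_{\gamma,n}$, with $u_\emptyset=\one$. For a cylinder function $f$, let $R_sf(\omega)=f(\omega\cup s)$ and $\rho(f)=\sup_{s\in\cS}\|R_sf\|_2$. Let $D$ be the ideal of those $x\in L^1$ for which
\[
\|x\|_D=\sup\Big\{\int|xf| : f\text{ a cylinder function},\ \rho(f)\leq1\Big\}
\]
is finite. Since $\rho(\one)=1$, we have $\|x\|_1\leq\|x\|_D$. If $y\in L^2$ depends on no coordinate in $s$, then $\int yu_sf=\int y\,R_sf$ for every cylinder function $f$. Applied to $|y|$ and $|f|$, this gives
\begin{equation}\label{E:D}
\|yu_s\|_D\leq\|y\|_2 .
\end{equation}

\begin{prop}\label{P:D}
$D$ is a $2$-concave dual Banach lattice containing $L^2$ densely. In particular, it is WCG, has density $\kappa$, and has the RNP.
\end{prop}

\begin{proof}
The map $f\mapsto(R_sf)_{s\in\cS}$ is a lattice homomorphism from the cylinder functions into $C(\cS;L^2)$. The closure $F$ of its range is a Banach lattice which is $2$-convex with constant one. For $x\in L^1$, the number $\int|xf|$ is the supremum of $\int xg$ over cylinder functions $g$ with $|g|\leq|f|$. Hence integration embeds $D$ isometrically and bipositively into $F^\ast$.

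Let $\varphi\in F^\ast$. By the Hahn--Banach theorem, $\varphi(f)=\sum_s\int y_sR_sf$ with $\sum_s\|y_s\|_2<\infty$. After averaging $y_s$ over the coordinates in $s$, we may assume that it does not depend on them. By \eqref{E:D}, the series $\sum_sy_su_s$ converges absolutely in both $L^1$ and $F^\ast$, and its sum represents $\varphi$. Its terms lie in $L^2$. So $D=F^\ast$, and $L^2$ is dense in $D$. Theorem \ref{T:facts}(ii) gives the RNP.
\end{proof}

\begin{lem}\label{L:hull}
Assume either that $\kappa=\omega_1$ and $X^\ast$ is WCG, or that $\kappa=\omega_2$ and $X$ does not contain $\ell^1$. Let $S:D\to X^\ast$ be a bounded operator and $t\in T(\kappa)$. Put
\[
y=Sv_t,\qquad y_\gamma=\wlim_nS(v_tu_{\gamma,n}),\quad\gamma<\kappa .
\]
Then, for some $\alpha<\kappa$, the vector $y$ lies in the weak$^\ast$ closed convex hull of $\{y_\gamma : \gamma\in C_\alpha\}$.
\end{lem}

\begin{proof}
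The limits exist by \eqref{E:D}. Suppose that the conclusion fails. By separation and the pigeonhole principle, there are $\delta>0$, a set $A\subseteq\kappa$ of cardinality $\kappa$, and vectors $g_\alpha\in B_X$ such that
\[
\langle y-y_\gamma,g_\alpha\rangle\geq\delta,\qquad\alpha\in A,\ \gamma\in C_\alpha .
\]
Let $J_\alpha$ be the set given by Lemma \ref{L:fresh} for $S$ and $g_\alpha$. Let $\Lambda_\alpha$ be the countable set of those $\gamma$ with $(\gamma,n)\in J_\alpha$ for some $n$.

\emph{The case $\kappa=\omega_1$.} We have $\langle y-y_\gamma,g_\alpha\rangle=0$ for $\gamma\notin\Lambda_\alpha$. A countable union of weakly compact sets is dense in $X^\ast$. So there is a weakly compact set $W$ such that $y-y_\gamma$ is within $\delta/3$ of a point $d_\gamma\in W$ for uncountably many $\gamma$. Choose such ordinals $\gamma_i$, and $\alpha_i\in A$, with $\gamma_1\leq\alpha_1<\gamma_2\leq\alpha_2<\cdots$ and $\gamma_i\notin\Lambda_{\alpha_j}$ for $i>j$. Then
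\[
\langle d_{\gamma_i},g_{\alpha_j}\rangle\geq2\delta/3\ \text{ for }i\leq j,\qquad
\langle d_{\gamma_i},g_{\alpha_j}\rangle\leq\delta/3\ \text{ for }i>j .
\]
Let $d$ be a weak cluster point of $(d_{\gamma_i})$. The second inequality gives $\langle d,g_{\alpha_j}\rangle\leq\delta/3$ for all $j$. As $d$ is a norm limit of convex combinations of the $d_{\gamma_i}$, the first gives $\liminf_j\langle d,g_{\alpha_j}\rangle\geq2\delta/3$. This is a contradiction.

\emph{The case $\kappa=\omega_2$.} A mapping that assigns countable sets to the points of a set of cardinality $\aleph_2$ has an infinite free set \cite{Ha}. That is, there are distinct $\alpha_1,\alpha_2,\ldots\in A$ with $\alpha_i\notin\Lambda_{\alpha_j}$ for $i\neq j$. For finite $\sigma\subseteq\N$ put
\[
y^\sigma=\wlim_nS\Big(v_t\prod_{i\in\sigma}u_{\alpha_i,n}\Big).
\]
Then $\|y^\sigma\|\leq\|S\|$, because \eqref{E:D} applies for $n\geq|\sigma|$. By Lemma \ref{L:fresh}, the number $\langle y^\sigma,g_{\alpha_j}\rangle$ equals $\langle y_{\alpha_j},g_{\alpha_j}\rangle$ if $j\in\sigma$, and $\langle y,g_{\alpha_j}\rangle$ otherwise. Given finitely many scalars $c_j$, take $\sigma=\{j:c_j<0\}$ and $\tau=\{j:c_j>0\}$. We obtain
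\[
2\|S\|\,\Big\|\sum_jc_jg_{\alpha_j}\Big\|\geq\Big\langle y^\sigma-y^\tau,\sum_jc_jg_{\alpha_j}\Big\rangle\geq\delta\sum_j|c_j| .
\]
So $X$ contains $\ell^1$, contrary to the assumption.
\end{proof}

\subsection{The examples}

For $\alpha<\kappa$ fix an injection $k_\alpha:C_\alpha\to\N$, and let
\[
G_\alpha=\{\omega : \omega_{(\gamma,n)}=0\text{ whenever }\gamma\in C_\alpha\text{ and }n\geq k_\alpha(\gamma)+2\}.
\]
Then $\mu(G_\alpha)\geq1/2$, and $G_\alpha$ is independent of the functions $v_t$. Let $m\in\N$. For a finitely supported probability $\lambda$ on the set $\kappa^m$ of sequences of length $m$, and $0\leq i<m$, put
\[
w^\lambda_i=\Big(\sum_{b\in\kappa^m}\lambda_b\,v_{b|i}^2\,\one_{G_{b(i)}}\Big)^{1/2}.
\]
For $x=(x_0,\ldots,x_{m-1})\in D^m$ define
\[
q_m(x)=\sup_\lambda\sum_{i<m}\int|x_i|\,w_i^\lambda,\qquad
\|x\|_{(m)}=\Big(q_m(x)^2+\sum_{i<m}\|x_i\|_D^2\Big)^{1/2}.
\]
Since $w^\lambda_i\leq2^i$, this is an equivalent lattice norm on $D^m$. Let $H(\kappa)$ be the $\ell^2$-sum over $m\in\N$ of the lattices $(D^m,\|\cdot\|_{(m)})$.

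\begin{lem}\label{L:est}
Let $t\in\kappa^m$, and let $\gamma_i\in C_{t(i)}$ for $i<m$.
\begin{itemize}
\item[(i)] The norm $\|\cdot\|_{(m)}$ is $2$-concave.
\item[(ii)] $\|(v_{t|i})_{i<m}\|_{(m)}\geq m/2$.
\item[(iii)] $\|(v_{t|i}u_{\gamma_i,n})_{i<m}\|_{(m)}\leq4\sqrt m$ for all large $n$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of (i)]
It suffices to treat $q_m$. Take finitely many $x^k\in D^m$, probabilities $\lambda^k$, and numbers $c_k\geq0$ with $\sum c_k^2=1$. Put $\lambda=\sum c_k^2\lambda^k$. By the Cauchy--Schwarz inequality,
\[
\sum_kc_k|x^k_i|\,w_i^{\lambda^k}\leq\Big(\sum_k|x_i^k|^2\Big)^{1/2}w_i^\lambda .
\]
Integrate, sum over $i$, and take suprema over the $\lambda^k$ and the $c_k$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\lambda$ be the point mass at $t$. Then $\int v_{t|i}w^\lambda_i=\mu(G_{t(i)})\geq1/2$ for each $i$.
\end{proof}

\begin{proof}[Proof of (iii)]
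Let $n\geq k_{t(i)}(\gamma_i)+2$ for all $i$, so that $u_{\gamma_i,n}$ vanishes on $G_{t(i)}$. Fix $\lambda$, and let $\theta_i$ be the $\lambda$-measure of the set of $b$ with $b|i=t|i$ and $b(i)\neq t(i)$. These sets are disjoint, so $\sum\theta_i\leq1$. The integral
\[
\int\omega_{t|i}\,u_{\gamma_i,n}\,v_{b|i}^2\,\one_{G_{b(i)}}
\]
is at most $4^{-i}$ if $b|i\neq t|i$. It is zero if $b|(i+1)=t|(i+1)$, and at most $1$ in the remaining case. Since $v_{t|i}=v_{t|i}\omega_{t|i}$ and $\int v_{t|i}^2u_{\gamma_i,n}=1$, the Cauchy--Schwarz inequality gives
\[
\int v_{t|i}u_{\gamma_i,n}w_i^\lambda\leq\Big(\int\omega_{t|i}u_{\gamma_i,n}(w_i^\lambda)^2\Big)^{1/2}\leq(4^{-i}+\theta_i)^{1/2}.
\]
The sum over $i<m$ is at most $2+\sqrt m\leq3\sqrt m$. By \eqref{E:D}, each coordinate has $D$-norm at most one. So the norm is at most $\sqrt{10m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(ii) and (iii)]
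By Proposition \ref{P:D} and Lemma \ref{L:est}(i), the lattice $H(\kappa)$ is WCG and $2$-concave, has density $\kappa$, and has the RNP. Let $X$ be as in Lemma \ref{L:hull}. Suppose that $S:H(\kappa)\to X^\ast$ satisfies $c\|x\|\leq\|Sx\|\leq\|x\|$ for some $c>0$.

Fix $m$, and let $S_i:D\to X^\ast$ be the restriction of $S$ to the $i$-th coordinate of $D^m$. Define $t\in\kappa^m$ recursively, letting $t(i)$ be an ordinal given by Lemma \ref{L:hull} for $S_i$ and $t|i$. Then $\sum_{i<m}S_iv_{t|i}$ lies in the weak$^\ast$ closed convex hull of the vectors
\[
\wlim_n\sum_{i<m}S_i(v_{t|i}u_{\gamma_i,n}),\qquad\gamma_i\in C_{t(i)} .
\]
By Lemma \ref{L:est}(iii), these have norm at most $4\sqrt m$. Lemma \ref{L:est}(ii) now gives $cm/2\leq4\sqrt m$, which is false for large $m$. So $H(\omega_1)$ proves (ii), and $H(\omega_2)$ proves (iii).
\end{proof}

\section{An embedding theorem}\label{S:embed}

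It remains to prove Theorem \ref{T:B}(i). Let $E$ be a Banach lattice with the RNP, of finite cotype and density at most $\aleph_1$. We construct a norming Asplund sublattice of $E^\ast$. Cotype is used only through the following fact:
\begin{equation}\label{E:oc}
\text{$G^\ast$ has order continuous norm for each closed sublattice $G$ of $E^\ast$.}
\end{equation}
Indeed, $E^{\ast\ast}$ has finite cotype, so it does not contain $c_0$ and its norm is order continuous. Two applications of Theorem \ref{T:lat}(ii) give \eqref{E:oc}.

Until the final proof, we assume that $E$ has a weak unit and is realised on a probability space $(\Omega,\Sigma,\mu)$ as in Theorem \ref{T:lat}(iv). Measurable sets are identified modulo null sets.

\subsection{Transfinite martingales}

There is an increasing chain $(\cB_\alpha)_{\alpha<\omega_1}$ of countable subalgebras of $\Sigma$, continuous at limit ordinals, with the following two properties. First, the generated $\sigma$-algebras $\Sigma_\alpha$ have union $\Sigma$. Second, the $\cB_\alpha$-simple functions in $B_{E^\ast}$ form a $1$-norming set for the space $E_\alpha$ of $\Sigma_\alpha$-measurable elements of $E$.

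To see this, note that the rational-valued $\cB_\alpha$-simple functions are dense in $E_\alpha$ by order continuity, and that each element of $E$ is normed by a sequence of simple functions in $B_{E^\ast}$. Any countable algebra can therefore be enlarged, in countably many steps, to one with the second property. That property passes to countable increasing unions, and $\Sigma$ is generated by at most $\aleph_1$ sets.

Let $x\geq0$ be $\Sigma_\alpha$-measurable. Applying the norming property to the functions $x\wedge n\one$ and using Theorem \ref{T:lat}(i), we find that
\begin{equation}\label{E:norm}
\|x\|=\sup\Big\{\int xf : 0\leq f\in B_{E^\ast}\text{ is $\cB_\alpha$-simple}\Big\},
\end{equation}
where $x\in E$ whenever the right side is finite. In particular, the conditional expectation $P_\alpha$ with respect to $\Sigma_\alpha$ is a contraction on $E$.

The next proof uses Fodor's pressing down lemma and the approximate martingales of Kunen and Rosenthal \cite{KR}.

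\begin{lem}\label{L:club}
There is a closed unbounded set $C\subseteq\omega_1$ of limit ordinals such that, for each $\lambda\in C$, every $E$-bounded martingale $(x_\alpha)_{\alpha<\lambda}$ with respect to $(\Sigma_\alpha)_{\alpha<\lambda}$ converges in $E$.
\end{lem}

\begin{proof}
Otherwise there are a stationary set $N$ of limit ordinals, $\varepsilon>0$, and martingales $(x^\lambda_\alpha)_{\alpha<\lambda}$ in $B_E$ for $\lambda\in N$, such that for each $\beta<\lambda$ there is $\beta'\in(\beta,\lambda)$ with $\|x^\lambda_{\beta'}-x^\lambda_\beta\|>3\varepsilon$. For stationary $R\subseteq N$, $y\in E$ and $\eta>0$, put
\[
R(y,\eta,\beta)=\{\lambda\in R : \lambda>\beta,\ \|x^\lambda_\beta-y\|<\eta\}.
\]
Let $Y_\eta(R)$ be the set of those $y$ for which $R(y,\eta,\beta)$ is stationary for all sufficiently large $\beta<\omega_1$. Its elements have norm at most $1+\eta$.

We first show that $Y_\eta(R)\neq\emptyset$. For each limit ordinal $\beta$, countable completeness of the non-stationary ideal gives a rational-valued $\cB_\beta$-simple function $y_\beta$ with $R(y_\beta,\eta,\beta)$ stationary. This function is $\cB_\alpha$-simple for some $\alpha<\beta$. By Fodor's lemma, $y_\beta$ equals a fixed $y\in E_\alpha$ for uncountably many $\beta$. For $\alpha\leq\beta'\leq\beta$, an application of $P_{\beta'}$ gives $R(y,\eta,\beta)\subseteq R(y,\eta,\beta')$. Hence $y\in Y_\eta(R)$.

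Next let $0<\eta\leq\varepsilon$ and $y\in Y_\eta(N)$. We claim that
\begin{equation}\label{E:bush}
\operatorname{dist}\big(y,\operatorname{conv}\{y'\in Y_{\eta/2}(N) : \|y'-y\|\geq\varepsilon\}\big)\leq2\eta .
\end{equation}
Let $f\in B_{E^\ast}$. Take $\beta$ so large that $f$ and $y$ are $\Sigma_\beta$-measurable and $N(y,\eta,\beta)$ is stationary. By Fodor's lemma, there are $\beta'>\beta$ and a stationary $R\subseteq N(y,\eta,\beta)$ such that $\beta'<\lambda$ and $\|x^\lambda_{\beta'}-x^\lambda_\beta\|>3\varepsilon$ for all $\lambda\in R$. Choose $y'\in Y_{\eta/2}(R)\subseteq Y_{\eta/2}(N)$. Then $\|x^\lambda_{\beta''}-y'\|<\eta$ for some $\beta''\geq\beta'$ and $\lambda\in R$. Applying $P_{\beta'}$ and $P_\beta$, we get
\[
\|y'-y\|\geq\|P_{\beta'}y'-y\|>3\varepsilon-2\eta\geq\varepsilon,\qquad\|P_\beta y'-y\|<2\eta .
\]
Hence $|\int f(y'-y)|=|\int f(P_\beta y'-y)|<2\eta$. As $f$ was arbitrary, the Hahn--Banach theorem gives \eqref{E:bush}.

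Put $\eta_k=2^{-k}\varepsilon$. By \eqref{E:bush}, we can construct refining finite partitions of $[0,1)$ into intervals, with conditional expectations $\mathbb E_k$, and adapted functions $\phi_k:[0,1)\to Y_{\eta_k}(N)$ such that, at every point,
\[
\|\phi_{k+1}-\phi_k\|\geq\varepsilon,\qquad\|\mathbb E_k\phi_{k+1}-\phi_k\|\leq3\eta_k .
\]
Then $\phi_k-\sum_{j<k}(\mathbb E_j\phi_{j+1}-\phi_j)$ is a uniformly bounded $E$-valued martingale which converges nowhere. This contradicts the RNP.
\end{proof}

\subsection{Asplund sublattices of the dual}

Let $\cA$ be a countable subalgebra of $\Sigma$. Call $K\in\Sigma$ \emph{admissible for $\cA$} if for each $0\leq\varphi\in E^{\ast\ast}$ there is $0\leq x\in L^1$ with
\[
\varphi(\one_{K\cap B})\leq\int_Bx,\qquad B\in\cA .
\]
The next lemma is the only place where we use Theorem \ref{T:Tal}.

\begin{lem}\label{L:cut}
For every $A\in\Sigma$ and $\varepsilon>0$ there is a set $K\subseteq A$, admissible for $\cA$, with $\mu(A\setminus K)<\varepsilon$.
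\end{lem}

\begin{proof}
Choose $\alpha$ with $\cA\subseteq\Sigma_\alpha$. By means of $P_\alpha$, identify $E_\alpha^\ast$ with the $\Sigma_\alpha$-measurable functions in $E^\ast$. By Theorem \ref{T:Tal}, there is a closed sublattice $G$ of $E_\alpha^\ast$ such that integration is a lattice isomorphism of $E_\alpha$ onto $G^\ast$. No non-zero element of $L^\infty(\Sigma_\alpha)\subseteq E_\alpha$ annihilates $G$, so $G$ is dense in $L^1(\Sigma_\alpha)$.

Choose $0\leq e\in G$ with $\mu(e<1)<\varepsilon/2$. For each $B\in\cA$, choose $0\leq g_{B,n}\in G$ with $g_{B,n}\to\one_B$ almost everywhere. By Egorov's theorem, there is $K\subseteq A\cap\{e\geq1\}$ with $\mu(A\setminus K)<\varepsilon$ on which each of these countably many sequences converges uniformly.

Let $0\leq\varphi\in E^{\ast\ast}$. The positive functional $g\mapsto\varphi(\one_Kg)$ on $G$ is integration against some $0\leq x\in E_\alpha$. Uniform convergence implies norm convergence in $E^\ast$. Using also dominated convergence, we obtain
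\[
\varphi(\one_{K\cap B})=\lim_n\varphi\big(\one_K(g_{B,n}\wedge e)\big)=\lim_n\int x\,(g_{B,n}\wedge e)\leq\int_Bx .\qedhere
\]
\end{proof}

\begin{prop}\label{P:asplund}
Let $W$ be a non-empty set of at most $\aleph_1$ positive elements of $E^\ast$. There is a closed Asplund sublattice $F$ of $E^\ast$ such that every $f\in W$ lies in the weak$^\ast$ closure of $F\cap[0,f]$.
\end{prop}

\begin{proof}
For each $f\in W$, fix a sequence of positive simple functions increasing to $f$. Enumerate as $(A_\xi,\varepsilon_\xi)_{\xi<\omega_1}$, with repetitions allowed, all pairs consisting of a level set of one of these simple functions and a positive rational number.

Let $C$ be as in Lemma \ref{L:club}. By recursion and Lemma \ref{L:cut}, choose a continuous strictly increasing map $\alpha:\omega_1\to C$, a continuous increasing chain of countable algebras $\cA_\xi$ with $\cB_{\alpha(\xi)}\subseteq\cA_\xi\subseteq\Sigma_{\alpha(\xi)}$, and sets $K_\xi\in\cA_{\xi+1}$ such that
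\[
K_\xi\subseteq A_\xi,\qquad\mu(A_\xi\setminus K_\xi)<\varepsilon_\xi,\qquad K_\xi\text{ is admissible for }\cA_\xi .
\]
For $0<\lambda<\omega_1$, let $F_\lambda$ be the closed linear span in $E^\ast$ of the indicators of sets in the algebra generated by $\{K_\xi:\xi<\lambda\}$. Then $F=\bigcup_\lambda F_\lambda$ is a closed sublattice of $E^\ast$. Replacing level sets by the corresponding sets $K_\xi$ and using dominated convergence gives the stated approximation property. Each separable subspace of $F$ lies in some $F_\lambda$, so it remains to show that $F_\lambda^\ast$ is separable.

Let $\Delta=\{0,1\}^\lambda$, a compact metrisable space. Composition with $(\one_{K_\xi})_{\xi<\lambda}$ is a lattice homomorphism from $C(\Delta)$ into $F_\lambda$ with dense range. By Theorem \ref{T:lat}(iii), its adjoint identifies $F_\lambda^\ast$ with an ideal of measures on $\Delta$. We claim that all these measures are absolutely continuous with respect to a single finite measure.

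A positive functional on the sublattice $F_\lambda$ extends to some $0\leq\varphi\in E^{\ast\ast}$. The set function $B\mapsto\varphi(\one_B)$ defines a Radon measure $\nu$ on the Stone space $Q$ of $\cA_\lambda$; we identify $\cA_\lambda$ with the clopen algebra of $Q$. The corresponding measure on $\Delta$ is the image of $\nu$ under $(\one_{K_\xi})_{\xi<\lambda}:Q\to\Delta$. Partition $Q$ into the countably many Borel sets
\[
Q_\beta=\big\{q\in Q : \sup\{\xi+1 : \xi<\lambda,\ q\in K_\xi\}=\beta\big\},\qquad\beta\leq\lambda,
\]
where $\sup\emptyset=0$. Let $\nu_\beta$ be the restriction of $\nu$ to $Q_\beta$. It suffices to find, for each $\beta$, a probability $\mu_\beta$ on $\Delta$, not depending on $\varphi$, with respect to which the image of $\nu_\beta$ is absolutely continuous. For $\beta=0$, take the point mass at $0$.

Let $\xi<\beta$. The set $Q_\beta$ is covered by the sets $K_\zeta$ with $\xi\leq\zeta<\beta$, each of which is admissible for $\cA_\xi$. Finitely many of them cover $Q_\beta$ up to a set of arbitrarily small $\nu$-measure. Hence $\nu_\beta(B)\to0$ as $\mu(B)\to0$ with $B\in\cA_\xi$. So there is $0\leq x_\xi\in L^1(\Sigma_{\alpha(\xi)})$ with
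\[
\nu_\beta(B)=\int_Bx_\xi,\qquad B\in\cA_\xi .
\]

If $\beta=\xi+1$, then on $Q_\beta$ the $\xi$-th coordinate is $1$ and all later coordinates are $0$. We take for $\mu_\beta$ the $\mu$-distribution of $(\one_{K_\zeta})_{\zeta<\xi}$, followed by these constant coordinates.

If $\beta$ is a limit ordinal, then $(x_\xi)_{\xi<\beta}$ is a martingale, and $\|x_\xi\|\leq\|\varphi\|$ by \eqref{E:norm}. It extends by conditional expectations to all indices below $\alpha(\beta)\in C$. By Lemma \ref{L:club} it converges in $E$, hence in $L^1$. The limit is a density for $\nu_\beta$ on $\cA_\beta=\bigcup_{\xi<\beta}\cA_\xi$. All coordinates from $\beta$ onwards vanish on $Q_\beta$. We take for $\mu_\beta$ the $\mu$-distribution of $(\one_{K_\zeta})_{\zeta<\beta}$, followed by zeros. This proves the claim.

By the claim, disjoint families of non-zero elements of $F_\lambda^\ast$ are countable, so $F_\lambda^\ast$ has a weak unit $\psi$. Its norm is order continuous by \eqref{E:oc}. Therefore the restrictions of $\psi$ to Borel subsets of $\Delta$ span a dense subspace, and each of them is a norm limit of restrictions to clopen sets. There are only countably many clopen sets, so $F_\lambda^\ast$ is separable.
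\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(i)]
We now drop the assumption of a weak unit. Write $E$ as the unconditional sum of disjoint bands $E^j$ with weak units, and regard each $(E^j)^\ast$ as a band in $E^\ast$. Let $V\subseteq B_{E^\ast}$ be a $1$-norming set of cardinality at most $\aleph_1$. Apply Proposition \ref{P:asplund} to $E^j$ and the restrictions to $E^j$ of the functionals $f^+$ and $f^-$, $f\in V$. This gives Asplund sublattices $F^j\subseteq(E^j)^\ast$. Their closed linear span $F$ is a sublattice of $E^\ast$. Every $f\in V$ is a weak$^\ast$ limit of functionals $g\in F$ with $|g|\leq|f|$. So the canonical map $J:E\to F^\ast$ is an isometry.

A separable subspace of $F$ lies in the closed span $G$ of countably many separable closed sublattices $G^j\subseteq F^j$. These are disjoint projection bands in $G$, and the finite sums of the adjoint band projections increase to the identity of $G^\ast$. By \eqref{E:oc}, the space $G^\ast$ is the closed span of the separable spaces $(G^j)^\ast$. Thus $F$ is Asplund, and $F^\ast$ has the RNP.

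Finally, the restriction map $E^{\ast\ast}\to F^\ast$ is interval preserving and $E$ is an ideal in $E^{\ast\ast}$. So $J$ is interval preserving. By Theorem \ref{T:lat}(iii), it is a lattice isometry onto a closed ideal of $F^\ast$. This ideal is a band, because the norm of $F^\ast$ is order continuous.
\end{proof}

\end{document}
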